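\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{Mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\kk}{{\bf k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{$n$-ary algebras of arbitrary level.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structure of $n$-ary algebras of an arbitrary degeneration level $\ell$ is described. Up to a subalgebraic summand, the multiplication is a polynomial in one linear operator and one bilinear form with coefficients of rank $O(\sqrt\ell)$, and this order is optimal. It follows that the least level of a binary algebra of generation type $g$ has order $g^{3/2}$.
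\end{abstract}

\section{Introduction}

In this paper an algebra is a finite dimensional space with an $n$-linear multiplication, $n\ge 2$, on which no identities are imposed. An algebra degenerates to every algebra that can be obtained from it as a limit under changes of basis. Its level, introduced by Gorbatsevich \cite{G91}, is the length of the longest chain of proper degenerations that begins with it. The level is meant to measure how complicated a multiplication is, and the basic problem about it is to say what an algebra of a given level looks like.

So far this problem has been treated one level at a time. Binary algebras of level one were found in \cite{G91,KO} and those of level two in \cite{KV}. For anticommutative Engel algebras the lists reach level five \cite{V5}, and levels of almost abelian algebras were studied in \cite{G98,KV}. For arbitrary $n$, Volkov \cite{V} described the first level. He showed that it consists of certain algebras of $n$-linear forms and certain \emph{subalgebraic} algebras, that is, algebras in which every subspace is a subalgebra. See \cite{KKP} for a survey. There is also a general lower bound in the binary case. The \emph{generation type} $g$ of an algebra is the largest dimension of a subalgebra with one generator. Kaygorodov and Volkov proved that the level is at least $g$ for $g\ge3$, and asked whether the best estimate of this kind is linear \cite[Section 3]{KV}.

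Here we prove a structure theorem for all levels, arities and dimensions at once. For $n=2$ it says that the multiplication of any algebra of level $\ell$ has the form
\begin{equation}\label{bin}
xy=\alpha(x)y+\beta(y)x+\gamma(x)Dy+\delta(y)Dx+B(x,y)z+\nu(x,y).
\end{equation}
In this formula $\alpha,\beta,\gamma,\delta$ are linear forms, $z$ is a vector, $D$ is an operator and $B$ is a symmetric or skew-symmetric form. The remainder $\nu$ depends on $O(\sqrt\ell)$ coordinates and takes values in a space of dimension $O(\sqrt\ell)$. Every algebra of dimension at most $\sqrt\ell$ has level at most $\ell$, so a remainder of this size is unavoidable. As applications we show that the answer to the question of \cite{KV} is $g^{3/2}$ up to constant factors, and we find the asymptotic level of generic algebras, matrix algebras and simple complex Lie algebras.

The proof has two parts. First we construct long chains of degenerations of Kronecker modules, in which one direct summand is used repeatedly and is restored each time. For matrix pencils such chains can also be read off from \cite{P}. Then we show that an algebra without the asserted structure degenerates to an algebra that encodes such a module. Several tools in the second part come from the theory of tensor ranks. These are Flanders' argument \cite{F}, expansions of Schur complements \cite{CM}, regularization as in \cite{AH}, and the study of slices of cubic tensors modulo matrices of small rank \cite{DES,BDS,K}.

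\section{Background on degenerations}

All spaces are finite dimensional over an algebraically closed field $\kk$ of any characteristic. The constants in $O(\cdot)$ depend only on the arity or, in statements about multilinear forms, on the degrees and the numbers of the given forms. They never depend on dimensions or on $\kk$.

\begin{Def}
Let a linear algebraic group $G$ act linearly on a space containing $v$. The points of $\overline{Gv}$ are the \emph{degenerations} of $v$. The \emph{level} $\lev_G(v)$ is the largest $L$ for which there are $v=v_0,v_1,\dots,v_L$ with $v_{i+1}\in\overline{Gv_i}\setminus Gv_i$. For an algebra $A$ with multiplication $\mu(x_1,\dots,x_n)=[x_1,\dots,x_n]$ we put $\lev(A)=\lev_{GL(A)}(\mu)$.
\end{Def}

The next lemma rests on standard arguments; for the second part compare \cite{R}.

\begin{lemma}\label{graded}
{\rm(a)} An $m$-dimensional algebra has level at most $m(m+1)/2$.

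{\rm(b)} Let a torus $T\subset G$ fix $v$, and let $H$ be a closed normal subgroup of the centralizer $Z$ of $T$. Then $\lev_H(v)\le\lev_G(v)$.
\end{lemma}
\begin{proof}
(a) For a Borel subgroup $G_0$ one has $\overline{Gv}=G\,\overline{G_0v}$. Hence any chain can be represented by points with $v_{i+1}\in\overline{G_0v_i}\setminus G_0v_i$, and its length is at most $\dim G_0$.

(b) Let $w$ be fixed by $T$ and $w'\in\overline{Hw}\setminus Hw$. We must show that $w'\notin Gw$. All $H$-orbits in $Zw$ have the same dimension, so $w'\notin Zw$. At a $T$-fixed point of $G/G_w$, the Lie algebra of $G$ maps onto the tangent space. Taking $T$-invariants shows that the $Z$-orbit of this point is open in the fixed locus. The map $G/G_w\to Gw$ is a homeomorphism, so all $Z$-orbits in $(Gw)^T$ are open, and hence closed. Since $w'$ is fixed by $T$ and lies in $\overline{Zw}\setminus Zw$, it is not in $Gw$.
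\end{proof}

In particular, for a $\mathbb Z$-graded algebra one may take for $H$ the product of the general linear groups of some homogeneous components.

By \emph{giving weights} to the summands of a direct decomposition we mean multiplying the basis vectors of weight $w$ by $t^w$ and letting $t\to0$. For example, let $U\subset A$ and $\Sigma\subset A^*$ be orthogonal subspaces. Write $A=U\oplus R\oplus S$ with $U\oplus R=\Sigma^\perp$, and give the summands the weights $2,3,2n$. We get a degeneration $A(U,\Sigma)$ of $A$ whose only nonzero products are given by the induced map $U^{\otimes n}\to S=\Sigma^*$.

\section{Some types of ranks}

This section contains the multilinear algebra that we need. Linear maps and bilinear forms are both called matrices.

\begin{Def}
An $(r,s)$-\emph{slice} of a multilinear form is a bilinear form obtained by fixing all arguments except the $r$-th and the $s$-th. Both orders of $r,s$ are allowed. The \emph{matrix rank} of the form is the largest rank of a slice; it is zero in degrees $0$ and $1$. The matrix rank of a multilinear map $\nu$ is that of the form $(x,\xi)\mapsto\xi(\nu(x))$.

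The \emph{joint rank} of a family of matrices is the least rank of a linear combination with coefficients not all zero. A matrix is $K$-\emph{close} to a space $\cB$ if it differs from an element of $\cB$ by a matrix of rank at most $K$.
\end{Def}

We will often use the following observation. Every member of a set of matrices is $K$-close to the span of any maximal subfamily of joint rank greater than $K$.

\begin{lemma}\label{free}
Let $\phi_1,\dots,\phi_d:U\to U'$ have joint rank $\rho\ge dq$. Then $\dim\sum_i\phi_iQ=dq$ for a general $q$-dimensional $Q\subset U$. If $\rho\ge(d+2h)q$, then such a $Q$ can be chosen so that $h$ given bilinear forms vanish on it.
\end{lemma}
\begin{proof}
Suppose that $j<q$ basis vectors have been chosen, and let $S$ be the span of their images. We have to avoid the vectors sent to $S$ by a nontrivial combination of the $\phi_i$. They form a set of codimension at least $\rho-dj-(d-1)>\rho-dq$. The vanishing of the forms imposes at most $2hq$ homogeneous equations on the next vector. So the choice is possible in both cases. Finally, the condition $\dim\sum_i\phi_iQ=dq$ is open.
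\end{proof}

Part (a) of the next lemma is due to Flanders \cite{F}. For a sharper form of (d) in the bilinear case see \cite{BCLSZ}.

\begin{lemma}\label{schur}
Let $f$ be a form on $U_1\times\dots\times U_d$ whose $(1,2)$-slices have rank at most $K$. Let $u$ and $v$ lie in the left and right kernels of a $(1,2)$-slice of maximal rank.
\begin{itemize}
\item[\rm(a)] If $d=3$, then $f(u,v,\cdot)=0$. Thus a space of linear maps of rank at most $K$ sends some subspace of codimension at most $K$ into a subspace of dimension at most $K$.
\item[\rm(b)] If $d=4$, then $f(u,v,\cdot,\cdot)$ has rank at most $2K$.
\item[\rm(c)] If $f$ has matrix rank at most $K$, then it vanishes on a product of subspaces of codimension at most $dK$.
\item[\rm(d)] Suppose that a $j$-linear map has rank at most $K$ in each argument whenever the others are fixed. Then its values span a space of dimension at most $(K+1)^j$.
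\end{itemize}
\end{lemma}
\begin{proof}
Let the slice of maximal rank be taken at $p_3,\dots,p_d$. For $J\subset\{3,\dots,d\}$ let $f_J$ be the slice in which $p_i$ is replaced by $x_i$ for $i\in J$. Write the slice at $(p_i+t_ix_i)_i$ in block form $(N_{ab})$, where the second row and column correspond to the kernels of $f_\varnothing$. Its rank does not exceed the size of $N_{11}$, so $N_{22}=N_{21}N_{11}^{-1}N_{12}$ as power series in the $t_i$. The coefficient of $\prod_{i\in J}t_i$ gives
\begin{equation}\label{sc}
f_J(u,v)=\sum_{J_1,J_2}G_{J\setminus(J_1\cup J_2)}\big(f_{J_1}(u,\cdot),f_{J_2}(\cdot,v)\big).
\end{equation}
The sum is over disjoint nonempty $J_1,J_2\subset J$, and $G_I$ is a bilinear form of rank at most $K$ that depends only on the $x_i$ with $i\in I$. The sum is empty for $|J|=1$ and has two terms for $|J|=2$. This proves (a) and (b).

(c) Choose general $p_1,\dots,p_d$. Let $U_i'\subset U_i$ be the intersection of the kernels in $U_i$ of the slices at $p$. We claim that $f$ vanishes if $p_i$ is replaced by $x_i$ for $i\in I$, where $|I|\ge2$ and $x_i\in U_i'$ with at most one exception. This is clear for $|I|=2$. Otherwise we may assume that $1,2\in I$ are not exceptional and use \eqref{sc} with $J=I\setminus\{1,2\}$. In each term one of $J_1,J_2$ avoids the exceptional index, and the corresponding linear form vanishes by induction on $|I|$. Now take $I=\{1,\dots,d\}$.

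(d) The case $j=1$ is clear. By induction, fixing the last argument gives a space of linear maps of rank at most $K'=(K+1)^{j-1}$ on the tensor product of the other spaces. By (a) they send a subspace of codimension at most $K'$ into a space of dimension at most $K'$. A complement is spanned by at most $K'$ decomposable tensors, and each of them contributes at most $K$ further dimensions.
\end{proof}

\begin{lemma}\label{expand}
Let $f$ be a form on $U_1\times\dots\times U_d$. Suppose that for all $r<s$ its $(r,s)$-slices are $K$-close to a space $\cB_{rs}$ of dimension at most $h$. Then $f$ is a sum of $O(1)$ terms, each of which is a product of forms from the $\cB_{rs}$ on disjoint pairs of arguments and of a form of matrix rank $O(K)$ in the remaining arguments. The constants depend on $d$ and $h$.
\end{lemma}
\begin{proof}
We use induction on $d+\sum\dim\cB_{rs}$. There is nothing to prove if all $\cB_{rs}$ are zero, so let $\cB_{12}\ne0$. If it has a nonzero element of rank at most $3K$, we replace $\cB_{12}$ by a complement to this element and $K$ by $4K$. Otherwise choose a basis $B_i$ of $\cB_{12}$ and write
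$$f=\sum_iB_i(x_1,x_2)g_i(x_3,\dots,x_d)+f',$$
where the $(1,2)$-slices of $f'$ have rank at most $K$. Since nonzero elements of $\cB_{12}$ have rank greater than $3K$, the $g_i$ are unique and multilinear.

Let $r,s>2$ and fix all arguments except those numbered $1,2,r,s$. Apply Lemma \ref{schur}(b) to $f'$. It shows that $\sum_iB_i(u,v)g_i$ is $3K$-close to $\cB_{rs}$ for $u,v$ in subspaces of codimension at most $K$. The $B_i$ remain linearly independent on these subspaces, so each $g_i$ is a combination of at most $h$ such sums. Hence the $(r,s)$-slices of the $g_i$, and then those of $f'$, are $O(K)$-close to $\cB_{rs}$. If $r\le2<s$, the $(r,s)$-slices of $f$ and $f'$ differ by matrices of rank at most $h$; we may assume $K\ge1$, which is the only case used below. So the induction hypothesis applies to the $g_i$, and to $f'$ with $\cB_{12}$ replaced by zero.
\end{proof}

Here and from now on all rank bounds $K$ are taken to be at least $1$. A \emph{polynomial in} $\cB$ is a linear combination of products of forms from $\cB$ over partitions of all arguments into pairs. Lemmas \ref{expand} and \ref{schur}(c), together with the fact that a linear form vanishes on a hyperplane, give the following.

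\begin{coro}\label{poly}
If all slices of a $d$-linear form on $U$ are $K$-close to a space $\cB$ of dimension at most $h$, then on some subspace of codimension $O(K)$ this form is a polynomial in $\cB$.
\end{coro}

\section{Algebras of Kronecker modules}

In this section we construct long chains of degenerations. Fix a space $E$. A \emph{Kronecker module} $M$ is a linear map $E\otimes Q_M\to S_M$. Homomorphisms act trivially on $E$, and the level is taken with respect to $GL(Q_M)\times GL(S_M)$. A module degenerates to the direct sum of a submodule and the corresponding quotient. By the Krull--Schmidt theorem, the level therefore does not increase when we pass to a submodule or a quotient.

Let $c(N)$ be the maximal length of a strictly decreasing chain of cyclic $\End(N)$-submodules of $S_N$ that ends with zero.

\begin{lemma}\label{cat}
If $\Hom(F,N)=0$, then $\lev(N\oplus F)\ge c(N)\dim S_F+\lev(N)$.
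\end{lemma}
\begin{proof}
We use induction on $\dim S_F$, the case $S_F=0$ being clear. Let $y_0,\dots,y_c=0$ generate a chain of length $c=c(N)$. Put $M=N\oplus F$, choose $0\ne f\in S_F$, and let $\eta_i=(y_i,f)$. Each line $\la\eta_i\ra$ is a submodule. We have $\eta_{i+1}\in\End(M)\eta_i$, and automorphisms are dense in $\End(M)$. Hence $M/\la\eta_i\ra$ degenerates to $M/\la\eta_{i+1}\ra$.

The projection of $\End(M)\eta_i$ to $S_N$ is $\End(N)y_i$, so the spaces $\End(M)\eta_i$ strictly decrease. Since
$$\dim\Hom(M/\la\eta_i\ra,M)=\dim\End(M)-\dim\End(M)\eta_i,$$
all $c$ degenerations are proper. The last module is $N\oplus F/\la f\ra$, and $\Hom(F/\la f\ra,N)=0$.
\end{proof}

\begin{prop}\label{kron}
Let $e=\dim E$ and $q=\dim Q_M$, and let $s$ be the rank of $E\otimes Q_M\to S_M$. Then $\lev(M)\ge s$ and
\begin{equation}\label{k1}
\lev(M)\ge\tfrac1{32}\,s\,(s-q-8e^2).
\end{equation}
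If $s\ge2q$, then, with a constant $C_e$ depending only on $e$,
\begin{equation}\label{k2}
\lev(M)\ge\tfrac12(s-2q)^2-C_es^{3/2}.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $s>0$ and that $S_M$ is a quotient of $E\otimes Q_M$. Factoring out one vector of $S_M$ at a time gives $\lev(M)\ge s$.

By the Borel fixed point theorem, the kernel of $E\otimes Q_M\to S_M$ can be degenerated to a subspace fixed by a Borel subgroup of $GL(Q_M)$. Such a subspace is $\bigoplus_jE_j\otimes v_j$ for a basis $v_j$ and nested subspaces $E_j\subset E$. So there is a basis $\epsilon_1,\dots,\epsilon_e$ of $E$ for which we may assume that
$$M=Y_{h_1}\oplus\dots\oplus Y_{h_q},\qquad e\ge h_1\ge\dots\ge h_q\ge0,\qquad\sum h_j=s.$$
Here $Y_h$ is generated by one vector $v$, the vectors $\epsilon_1v,\dots,\epsilon_hv$ are independent, and $\epsilon_iv=0$ for $i>h$. Put $h_j=0$ for $j>q$.

We now define modules with large $c(N)$. Let $1\le p<e$, $b\ge2p$ and $\lambda\in\kk$. Let $Q$ have the basis $v_1,\dots,v_b$, put $v_j=0$ for $j\le0$, and set $Q_j=\la v_1,\dots,v_j\ra$ and $\tau v_j=v_{j-p}$. The module $N=N(p,\lambda)$ has
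$$Q_N=Q,\qquad S_N=\bigoplus_{i=0}^{p-1}Q/Q_i.$$
The element $\epsilon_{2+i}$ acts as the natural map to the $i$-th summand, $\epsilon_1$ acts as $\epsilon_2(\lambda+\tau)$, and the other $\epsilon_i$ act by zero. This module is a quotient of any sum of $b$ modules $Y_h$ with $h>p$.

The endomorphisms of $N$ are the operators on $Q$ that commute with $\tau$ and preserve $Q_0,\dots,Q_{p-1}$. They preserve all $Q_j$, because $Q_{j+p}=\tau^{-1}Q_j$. For each residue modulo $p$ there is an endomorphism that sends $v_j$ to $v_{j-1}$ when $j$ has this residue and fixes the other $v_j$.

Put $p'=\max(1,p-1)$ and consider the elements $\sum_{i<p'}\epsilon_{2+i}v_{j_i}$, starting with $j_i=b-i$. Lower the indices $j_{p'-1},\dots,j_0$ by one, in this order, and repeat this round $b-2p$ times. The indices always exceed $p$ and have distinct residues modulo $p$. Thus every step is performed by an endomorphism. It cannot be reversed by an endomorphism, since the $Q_j$ are preserved. Therefore
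\begin{equation}\label{cn}
c(N(p,\lambda))\ge\max(1,p-1)(b-2p).
\end{equation}
There are no nonzero homomorphisms between these modules for different $\lambda$, so $c$ is superadditive on direct sums with distinct $\lambda$. Moreover $\epsilon_2$ is injective on $Q_N$. Hence $\Hom(F,N)=0$ whenever $F$ is generated by $Q_F$ and $\epsilon_2$ acts on it by zero.

Cut the sequence $Y_{h_j}$ into consecutive blocks of length $b\ge2e$ and put $p_r=\max(h_{rb}-1,0)$. If $p_r>0$, the $r$-th block has the quotient $N_r=N(p_r,\lambda_r)$, where we choose the $\lambda_r$ distinct. Since $h_j$ is non-increasing,
$$b\sum_rp_r\ge s-q-be,\qquad b\sum_r\max(p_r-1,0)\ge s-2q-be.$$

For \eqref{k1} take $b=4e$, and let $N$ be the sum of the $N_r$ with even $r$. We have $\sum_rp_r\le e+2\sum_rp_{2r}$. So \eqref{cn} gives $c(N)\ge\frac b4\sum_rp_{2r}\ge\frac18(s-q-8e^2)$. Let $F$ be the sum of the odd blocks modulo the image of $\epsilon_2$. The odd blocks carry at least half of $\sum h_j$, and each $Y_h$ loses at most half of $S_{Y_h}$. Thus $\dim S_F\ge s/4$, and Lemma \ref{cat} applies.

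For \eqref{k2} take $b=2e\lceil\sqrt s\,\rceil$ and put $w_r=\max(p_r-1,0)(b-2e)$. Then $c(N_r)\ge w_r$, and the quotient $F_r$ of $N_r$ by the image of $\epsilon_2$ has $\dim S_{F_r}\ge w_r$. Replace the last $N_r$ by $F_r$, apply Lemma \ref{cat}, and continue with the remaining summands. With $w=\sum w_r$ this gives
$$\lev(M)\ge\sum_{r<r'}w_rw_{r'}\ge\tfrac12w(w-be).$$
It remains to note that $s\ge w\ge(1-2e/b)(s-2q-be)$.
\end{proof}

\begin{coro}\label{pq}
Let $P,Q$ be subspaces of an algebra $A$, and put $e=n(\dim P)^{n-1}$ and $q=\dim Q$. Suppose that the products with one argument in $Q$ and the others in $P$ span an $s$-dimensional space modulo $R=P+Q+[P,\dots,P]$. Then all estimates of Proposition \ref{kron} hold for $\lev(A)$.
\end{coro}
\begin{proof}
Replacing $Q$ by a complement to $P\cap Q$ does not change $s$. In $A(P\oplus Q,R^\perp)$ we have $[P,\dots,P]=0$. Give $P$, $Q$ and $A/R$ the weights $1$, $2$ and $n+1$. The limit is a graded algebra whose multiplication is a Kronecker module $E\otimes Q\to A/R$, where $E$ is the sum of $n$ copies of $P^{\otimes(n-1)}$. Apply Lemma \ref{graded}(b).
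\end{proof}

\section{Algebras of $n$-linear forms}

The algebra $A(U,\Sigma)$ is given by a system of $n$-linear forms on $U$. We study such systems by induction on the degree. Their level is taken with respect to $GL(U)$. Note that restricting a system to a subspace, and extending it by zero on a complement, is a degeneration.

\begin{prop}\label{forms}
Let $F$ be a system of $t$ forms of degree $d\ge2$ on $U$, and let $\lev(F)\le\kappa^2$ with $\kappa\ge1$. Then all slices of all members of $F$ are $O(\kappa)$-close to the span of a single bilinear form.
\end{prop}
\begin{proof}
We assume the statement for smaller degrees and any number of forms. For $W\subset U$, a $W$-\emph{component} is a form obtained from a member of $F$ by putting vectors of $W$ in some of the places.

\emph{Step 1. There are $h=h(d,t)$ and $K=O(\kappa)$ such that no $h$ slices have joint rank greater than $K$.}

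For $d=2$ take $h=2t+1$. Let $d\ge3$. We will choose first $h$, then $K'=O(\kappa)$, and then $K=O(\kappa)$, each sufficiently large. Suppose that there are $h$ such slices. Let $W$ be the span of the vectors defining them, and let $Q$ be a complement to $W$. Denote by $\cC_j$ the span of the restrictions to $Q$ of the $W$-components of degree $j$. Its dimension is $O(1)$.

If a nonzero element of some $\cC_j$ with $j\ge1$ vanishes on a subspace of codimension at most $K'$ in $Q$, replace $Q$ by that subspace. After $O(1)$ replacements,
\begin{equation}\label{reg}
\text{no nonzero element of $\cC_j$ vanishes in codimension at most $K'$.}
\end{equation}
In particular $\cC_1=0$. The codimension of $Q$ in $U$ is $O(K')$. So for large $K$ our $h$ slices are still linearly independent on $Q$.

These slices are values of at most $td^2$ multilinear maps from $W^{d-2}$ to bilinear forms on $Q$. By Lemma \ref{schur}(d), one can fix $d-3$ arguments of one of these maps and obtain a linear map on $W$ of rank at least $(h/td^2)^{1/(d-2)}-1$. Let $P_0$ be the span of the fixed arguments. Choose $P_1\subset W$ with $P_0\cap P_1=0$ on which this linear map is injective. By increasing $h$ we can make $\dim P_1$ as large as we wish.

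Restrict $F$ to $P_0\oplus P_1\oplus Q$ and write it as $\sum F_{ij}$, where $F_{ij}$ has $i$ arguments in $P_1$ and $j$ arguments in $Q$. The coefficients of $F_{ij}$ with respect to bases of $P_0$ and $P_1$ span a subspace $\cC_{ij}\subset\cC_j$. We have $\dim\cC_{12}\ge\dim P_1$, and this remains true when $P_1$ is replaced by a subspace.

Go through the pairs $(i,j)$ with $i\ge1$ and $i+j\le d$ in the order of increasing $j/i$, and for equal ratios in the order of decreasing $i$. Stop if $\dim\cC_{ij}>d!$. Otherwise, $F_{ij}$ becomes zero on any subspace of $P_1$ on which certain $i$-linear forms vanish, and the number of these forms is bounded in terms of $d$ and $t$ alone. Replace $P_1$ by such a subspace and continue. This subspace can have any prescribed dimension if $\dim P_1$ is large enough: its basis is chosen one vector at a time, each subject to boundedly many homogeneous equations. Thus for a suitable $h=h(d,t)$ we can keep $\dim P_1>d!$ throughout.

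The process then stops, at the latest at $(1,2)$. Let it stop at $(i,j)$. Since $\dim\cC_0\le1$ and $\cC_1=0$, we have $2\le j<d$. All earlier parts of $F$ are zero, so $(i,j)$ is a vertex of the convex hull of the pairs $(i',j')$ with $F_{i'j'}\ne0$. Suitable weights on $P_0,P_1,Q$ therefore degenerate $F$ to $F_{ij}$.

Let $F'$ be the system of coefficients of $F_{ij}$. It consists of $O(1)$ forms of degree $j$ on $Q$. The torus with weights $-j$ on $P_0\oplus P_1$, $d-j$ on $Q$ and $0$ on a complement fixes $F_{ij}$. Hence $\lev(F')\le\kappa^2$ by Lemma \ref{graded}(b). By induction and Corollary \ref{poly}, on a subspace of codimension $O(\kappa)$ all members of $F'$ are polynomials in one form. The constant here does not depend on $K'$. Such polynomials span at most $d!$ dimensions, so a nonzero element of $\cC_{ij}$ vanishes on this subspace. For large $K'$ this contradicts \eqref{reg}.

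\emph{Step 2. Any two slices $B_1,B_2$ have joint rank $O(\kappa)$.}

By Step 1 all slices are $K$-close to the span of fewer than $h$ slices. Let $\cB$ be spanned by these slices, by $B_1,B_2$, and by all their transposes. Let $W$ be the span of the vectors defining them. Apply Corollary \ref{poly} to the components given by a basis of $W$. We get a subspace $Q$ of codimension $O(\kappa)$, with $Q\cap W=0$, on which all $W$-components are polynomials in $\cB$.

Let $\rho$ be the joint rank of $B_1,B_2$ on $Q$, and put $q=\lfloor\rho/(2+2\dim\cB)\rfloor$. By Lemma \ref{free} there is a $q$-dimensional $Q_1\subset Q$ on which $\cB$ vanishes and for which $B_1(Q_1,\cdot)+B_2(Q_1,\cdot)\subset Q^*$ has dimension $2q$. Write $Q=Q_1\oplus Q_2$. The Kronecker module $M:\cB\otimes Q_1\to Q_2^*$ then has $s\ge2q$.

Restrict $F$ to $W\oplus Q_1\oplus Q_2$ and give the summands the weights $0,-1,1$. On $Q$, every form of $\cB$ tends to its part pairing $Q_1$ with $Q_2$. This part is determined by $M$, because $\cB$ is closed under transposition. So $F$ has a limit $F_0$, which is a polynomial function of $M$. Conversely, $M$ is a linear function of $F_0$, because $\cB$ is spanned by slices defined by vectors of $W$. Both functions are equivariant for $GL(Q_1)\times GL(Q_2)$, so they identify the two orbit closures. Lemma \ref{graded}(b) gives $\lev(M)\le\kappa^2$, and then $q=O(\kappa)$ by \eqref{k1}. This proves Step 2, and with it the proposition.
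\end{proof}

\section{The subalgebraic summand}

We now turn to an arbitrary $m$-dimensional algebra $A$ with multiplication $\mu$ and level $\ell\ge1$. Put $\kappa=\sqrt\ell$. A \emph{multiplication operator} is an operator obtained by fixing all arguments of $\mu$ but one. First we recall the shape of a subalgebraic multiplication.

\begin{lemma}\label{subal}
A subalgebraic $p$-ary multiplication on a space of dimension greater than $p$ can be written uniquely as $\sum_i\omega_i(x_1,\dots,\widehat{x_i},\dots,x_p)x_i$ with multilinear forms $\omega_i$.
\end{lemma}
\begin{proof}
For independent $x_1,\dots,x_p$ the coefficients of the product in these vectors are regular functions. Dependent tuples have codimension at least two, so the coefficients are polynomials. Homogeneity in each $x_i$ gives their degrees.
\end{proof}

In the next two lemmas we assume that $m/\kappa$ exceeds a large constant depending on $n$.

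\begin{lemma}\label{oper}
There are an operator $D$ of rank $O(\ell)$ and a number $K=O(\kappa)$, $K\ge n$, such that all multiplication operators are $K$-close to $\la\id,D\ra$, and either $D=0$ or $\id,D$ have joint rank greater than $5K$.
\end{lemma}
\begin{proof}
Suppose that $\id$ and two multiplication operators $L_1,L_2$ have joint rank at least $3q$. Let $P$ be spanned by the vectors defining $L_1,L_2$. By Lemma \ref{free} there is a $q$-dimensional $Q$ with $\dim(Q+L_1Q+L_2Q)=3q$. In Corollary \ref{pq} we have $s\ge2q-O(1)$, so $q=O(\kappa)$ by \eqref{k1}.

Hence for some $K=O(\kappa)$, $K\ge n$, all multiplication operators are $K$-close to $\la\id,D\ra$, where $D$ is one of them. If $\id,D$ have joint rank at most $5K$, replace $D$ by $0$ and $K$ by $6K$. Otherwise the same argument with $\id,D$ and the estimate $\ell\ge s$ shows that their joint rank is $O(\ell)$. It remains to subtract a scalar from $D$.
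\end{proof}

Consider the slices of $\xi(\mu(x_1,\dots,x_n))$ in two of the arguments $x_i$. Such a slice is given by the two places, by $\xi\in A^*$, and by the other arguments $a=(a_1,\dots,a_{n-2})$. We call the slice and the pair $(a,\xi)$ \emph{admissible} if $\xi(a_i)=0$ for all $i$.

\begin{lemma}\label{adm}
There is a symmetric or skew-symmetric form $B$ of rank $O(\ell)$ such that all admissible slices are $O(\kappa)$-close to $\la B\ra$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset A^*$ have dimension at most two. By Lemma \ref{graded}(b), Proposition \ref{forms} applies to the system defining $A(\Sigma^\perp,\Sigma)$. So any two slices with $\xi\in\Sigma$ and $a_i\in\Sigma^\perp$ have joint rank at most $K_1=O(\kappa)$.

Now take any two admissible slices. Choose subspaces $W\subset A$ and $W'\subset A^*$ in perfect duality that contain their data, with $n\le\dim W=O(1)$. Let $\cB$ be the span of all slices with data in $W,W'$. Let $\cB_0$ be spanned by the elements of $\cB$ of rank at most $K_1$. Since $\dim\cB=O(1)$, every element of $\cB_0$ has rank $O(\kappa)$. We claim that the two slices are linearly dependent modulo $\cB_0$.

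The admissible pairs $(a,\xi)$ in $W,W'$ with $\xi\ne0$ form an irreducible variety $X$. The places of our two slices define maps $H_1,H_2:X\to\cB/\cB_0$. If the claim fails, then for general $\xi_1,\xi_2$ there are admissible pairs $(a^1,\xi_1)$, $(a^2,\xi_2)$ with $H_1(a^1,\xi_1)$ and $H_2(a^2,\xi_2)$ independent.

Consider the triples $(b,\xi_1,\xi_2)$ in which $\xi_1,\xi_2$ are independent and both pairs $(b,\xi_i)$ are admissible. They form an irreducible variety, and both of its projections to $X$ are onto. So for general $\xi_1,\xi_2$ there is such a $b$ with both $H_i(b,\xi_i)$ nonzero. By the first paragraph, consecutive terms of
$$H_1(a^1,\xi_1),\quad H_1(b,\xi_1),\quad H_2(b,\xi_2),\quad H_2(a^2,\xi_2)$$
are proportional. This contradiction proves the claim.

Thus all admissible slices are $O(\kappa)$-close to $\la B\ra$, where $B$ is one of them. The matrix rank of an $n$-linear form in more than $n$ variables drops by at most two on a suitable hyperplane. Restricting $\xi\circ\mu|_{\ker\xi}$ to such hyperplanes repeatedly shows that $B$ has rank $O(\ell)$.

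The transpose $B^{\rm T}$ is also admissible, so $B^{\rm T}-\lambda B$ has rank $O(\kappa)$ for some $\lambda$. Then so has $(1-\lambda^2)B$. If $\lambda^2\ne1$, replace $B$ by zero. Otherwise compose $B$ with a projection onto a subspace of codimension $O(\kappa)$ on which $B^{\rm T}=\lambda B$.
\end{proof}

\begin{prop}\label{normal}
There are an operator $D$ and a symmetric or skew-symmetric form $B$, both of rank $O(\ell)$, such that $\mu$ is the sum of a subalgebraic multiplication and $O(1)$ terms which, up to the order of arguments, have one of the forms
\begin{equation}\label{terms}
\begin{gathered}
B(x_1,x_2)\cdots B(x_{2j-1},x_{2j})\,\nu(x_{2j+1},\dots,x_n),\\
B(x_1,x_2)\cdots B(x_{2j-1},x_{2j})\,\omega(x_{2j+1},\dots,x_{n-1})\,Dx_n.
\end{gathered}
\end{equation}
Here $j\ge0$, and the maps $\nu$ and the forms $\omega$ have matrix rank $O(\kappa)$.
\end{prop}
\begin{proof}
If $m=O(\kappa)$, take $\nu=\mu$. Otherwise let $D,K,B$ be as in Lemmas \ref{oper} and \ref{adm}. The multiplication operator in the $i$-th place differs from $\omega_i\id+\omega_i'D$ by an operator of rank at most $K$, where we put $\omega_i'=0$ if $D=0$. The coefficients are unique and multilinear in the other arguments. The multiplication $\sigma=\sum_i\omega_ix_i$ is subalgebraic. Put $\mu'=\mu-\sigma$. Its multiplication operator in the $i$-th place differs from $\omega_i'D$ by an operator of rank at most $K+n$.

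Fix two places, say the last two, and let $H(a,\xi)$ be the corresponding slice of $\xi\circ\mu'$. By Lemma \ref{expand}, applied to the form $\xi(\mu'(x))$ of degree $n+1$, it suffices to show that $H(a,\xi)$ is always $O(\kappa)$-close to $\la B\ra$. This holds for admissible pairs, since for them the slice of $\sigma$ has rank at most two. In particular we are done if $n=2$.

Let $(a,\xi)$ be arbitrary and $i\le n-2$. Write $a[u]_i$ for the tuple $a$ with $a_i$ replaced by $u$. Apply Lemma \ref{schur}(b) to the form $\zeta(\mu'(x))-\omega_i'\zeta(Dx_i)$ in the arguments $x_i,\zeta,x_{n-1},x_n$. It gives subspaces of $A$ and $A^*$ of codimension at most $K+n$ such that $H(a[u]_i,\zeta)$ has rank $O(\kappa)$ whenever $u,\zeta$ lie in them and $\zeta(Du)=0$. Require also that $\zeta$ vanishes on all $a_l$. The two codimensions then add up to at most $5K$, so on these subspaces $\zeta(u)$ is not a multiple of $\zeta(Du)$. Hence they contain $u_i,\zeta_i$ with $\zeta_i(u_i)=1$ and $\zeta_i(Du_i)=0$.

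Choose $W\subset A$ and $W'\subset A^*$ in perfect duality that contain all these vectors and functionals, with $n\le\dim W=O(1)$. Identify a tuple with the tensor product of its entries, and put
$$\theta=a\otimes\xi-\sum_i\xi(a_i)\,a[u_i]_i\otimes\zeta_i\in W^{\otimes(n-2)}\otimes W'.$$
A linear functional that vanishes on all admissible tensors in this space is a subalgebraic $(n-2)$-ary multiplication on $W$. The formula of Lemma \ref{subal} shows that it vanishes on $\theta$. Thus $\theta$ is a linear combination of $O(1)$ admissible tensors. Applying $H$ to $\theta$ gives the required property of $H(a,\xi)$.
\end{proof}

\section{Binary algebras}

For $n=2$, Proposition \ref{normal} gives \eqref{bin} with $\nu$ of matrix rank $O(\kappa)$. By itself this would allow $\nu$ to involve about $\kappa^2$ coordinates. We show that $O(\kappa)$ coordinates suffice.

\begin{lemma}\label{greedy}
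Let the values of a bilinear map on $U\times U'$ span a space of dimension $r\ge25$, and let $a\le\sqrt r$ be a positive integer. Then $U$ or $U'$ has a subspace $P$ with $\dim P\le a$ such that the values with an argument in $P$ span at least $a\sqrt r/4$ dimensions.
\end{lemma}
\begin{proof}
Choose vectors of $U$ or $U'$ one at a time. As long as the values involving the chosen vectors span at most $r/2$ dimensions, apply Lemma \ref{schur}(d) to the quotient by this span. It gives a vector that adds at least $\sqrt{r/2}-1\ge\sqrt r/2$ dimensions. After at most $a$ steps we have $a\sqrt r/2$ dimensions, and one of the two sides accounts for half of them.
\end{proof}

We will take $a=\lfloor\varepsilon\sqrt r\rfloor$ with a small absolute constant $\varepsilon>0$. Then, for large $r$,
\begin{equation}\label{eps}
a\sqrt r/4-O(a^2)\ge\varepsilon r/10.
\end{equation}

\begin{prop}\label{core}
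If $\nu$ in \eqref{bin} has matrix rank $O(\kappa)$, then the span of its values has dimension $O(\kappa)$ and its two-sided annihilator has codimension $O(\kappa)$.
\end{prop}
\begin{proof}
Let the values of $\nu$ span $r$ dimensions, with $r$ large. Take $P$ from Lemma \ref{greedy}. By Lemma \ref{schur}(a) there is $Q$ of dimension $O(\kappa)$ such that $\nu(P,Q)+\nu(Q,P)$ has dimension at least $a\sqrt r/4-O(\kappa)$. On these arguments $\mu$ and $\nu$ agree modulo $P+Q+DP+DQ+\la z\ra$. So in Corollary \ref{pq} we have $s-q-8e^2\ge\varepsilon r/10-O(\kappa)$. By \eqref{k1}, $r=O(\kappa)$.

For the annihilator let $A'$ be the common kernel of $\alpha,\beta,\gamma,\delta$. Consider the bilinear map
$$A'\times z^\perp\to A^*,\qquad(x,\xi)\mapsto\xi(\nu(x,\cdot)),$$
and let its values span $r$ dimensions. Allowing all $x$ and $\xi$ adds only $O(\kappa)$ dimensions. By symmetry it therefore suffices to prove $r=O(\kappa)$. Suppose that $r/\kappa$, and hence $m/\kappa$, is large. Lemmas \ref{greedy} and \ref{schur}(a) give $P\subset A'$ and $\Sigma\subset z^\perp$, one of dimension at most $a$ and the other of dimension $O(\kappa)$, on which the values span at least $a\sqrt r/4-O(\kappa)$ dimensions. Note that $a=O(\kappa)$ by Lemma \ref{schur}(d).

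By Lemma \ref{schur}(a) there is $Q_0\subset A'$ of codimension $O(\kappa)$ such that $\nu(Q_0,Q_0)=0$ and $Z=\nu(A,Q_0)+\la z\ra$ has dimension $O(\kappa)$. Adding vectors of $Q_0$ to a basis of $P$, we arrange that $P\cap Z=0$. Choose $Q\subset Q_0$ of codimension $O(\kappa)$ such that the sum $P+Q+Z$ is direct. Replace a basis of $\Sigma$ by functionals that have the same restrictions to $Z$ and vanish on $P+Q$. These changes do not affect the linear forms $\xi(\nu(x,\cdot))$ on $Q$.

In $A(P\oplus Q,\Sigma)$ we have $QQ=0$. Give $Q,P,\Sigma^*$ the weights $1,2,3$. Only the products $PQ$ and $QP$ survive. They form a Kronecker module with values in $Q^*$, where $E$ is two copies of that one of $P,\Sigma$ which has dimension at most $a$, and the source is the other one. For this module $s-q-8e^2\ge\varepsilon r/10-O(\kappa)$. Lemma \ref{graded}(b) and \eqref{k1} give $r=O(\kappa)$.
\end{proof}

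\section{Main Theorem}

Propositions \ref{normal} and \ref{core} together give the description announced in the introduction.

\begin{Mtheorem}
For every $n\ge2$ there is a constant $C$ with the following property. Let $A$ be an $n$-ary algebra of level $\ell$, of any dimension, over any algebraically closed field. Then there are an operator $D$ and a symmetric or skew-symmetric bilinear form $B$ on $A$, both of rank at most $C\ell$, such that the multiplication of $A$ is the sum of a subalgebraic multiplication and at most $C$ terms \eqref{terms}, taken up to the order of arguments, whose coefficients $\nu$ and $\omega$ have matrix rank at most $C\sqrt\ell$.

For $n=2$ the multiplication has the form \eqref{bin}, where the values of $\nu$ lie in a space of dimension at most $C\sqrt\ell$ and the annihilator of $\nu$ has codimension at most $C\sqrt\ell$.
\end{Mtheorem}

\begin{rema}\label{sharp}
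The order $\sqrt\ell$ is optimal for every $n$. Let $\Delta_m$ be the $m$-dimensional algebra with coordinatewise multiplication. For $d\le m$, the first $d$ powers of a diagonal operator with distinct nonzero entries are multiplication operators of joint rank $m-d+1$. If the coefficients in the theorem have matrix rank at most $K$, then all multiplication operators are $O(K)$-close to $\la\id,D\ra$. Taking $d=3$ gives $m=O(K)$, while $\ell\le m(m+1)/2$.

The form $B$ cannot be omitted, as the Heisenberg algebra of dimension $2\ell+1$ and level $\ell$ shows. The operator $D$ cannot be omitted either, as the algebra at the end of the next proof shows.
\end{rema}

\begin{rema}
For $n\ge3$ the theorem does not restrict the subalgebraic summand. If $A$ is itself subalgebraic and $m>n$, then by Lemma \ref{subal} it is a system of $n$ forms of degree $n-1$. Proposition \ref{forms} and Lemma \ref{expand} then express these forms through one bilinear form and coefficients of matrix rank $O(\sqrt\ell)$.
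\end{rema}

We now answer the question of \cite{KV}. Three known facts will be used. Degenerations of nilpotent operators are given by the dominance order on Jordan types \cite{Ger}. Chains of partitions of $g$ in this order have length $O(g^{3/2})$ \cite{GK}. A nilpotent operator $X$ on $V$ together with a vector $v$ is determined up to isomorphism by the Jordan types of $X$ on $V$ and on $V/\kk[X]v$ \cite[Theorem 1 and Corollary 1]{T}.

\begin{coro}
There are absolute constants $c,C>0$ such that, for $g\ge2$, the least level of a binary algebra of generation type $g$ lies between $cg^{3/2}$ and $Cg^{3/2}$.
\end{coro}
\begin{proof}
Let $x$ generate a $g$-dimensional subalgebra of $A$. For the lower bound we may assume that $g$ is large and $\ell\le g^{3/2}$. Write the multiplication as in the Main Theorem, and let $Z$ be the span of the values of $\nu$. Then $r=\dim Z=O(g^{3/4})$. The space $\la x,z\ra+Z$ is too small to be a subalgebra, so $\gamma$ or $\delta$ is nonzero. Passing to the opposite algebra if necessary, choose $x_0$ with $\gamma(x_0)=1$.

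Replace $D$ by $D+\nu(x_0,\cdot)$, change $\nu$ accordingly, and keep the notation $Z,r$ for the new $\nu$. This does not enlarge $Z$, and it raises the codimension of the annihilator by at most two. Now $\dim\nu(x_0,A)\le1$. The $D$-invariant subspace generated by $x,z,Z$ is a subalgebra, so it has dimension at least $g$. Hence $\id,D$ have joint rank at least $g-r-2$.

We first show that $r=O(\sqrt g)$, and may assume that $r$ is large. Take $P$ from Lemma \ref{greedy} for $\nu$ and add $x_0$ to it. Let $Q$ be a general subspace of dimension $q=\lfloor g/4\rfloor$. Lemma \ref{free}, applied to $\id,D:A\to A/Z$, gives $\dim(Q+DQ+Z)=2q+r$. Also $Q$ and the annihilator of $\nu$ span $A$. Therefore, modulo $P+DP+\la z\ra+\nu(x_0,A)$, the space $Q+PQ+QP$ contains
$$Q+DQ+\nu(P,A)+\nu(A,P).$$
By \eqref{eps}, in Corollary \ref{pq} we have $s-q-8e^2\ge\varepsilon r/10$. So \eqref{k1} gives $gr=O(\ell)$, as required.

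Put $F_0=0$, $F_1=\la x,x_0,z\ra+Z$ and $F_{i+1}=F_i+DF_i$. Give the weight $i$ to a complement of $F_{i-1}$ in $F_i$, and a weight larger than all these to a complement of $\bigcup F_i$. Up to a summand with zero multiplication, the limit is $\bigoplus F_i/F_{i-1}$ with the product
$$uv=\bar\gamma(u)\bar Dv+\bar\delta(v)\bar Du.$$
Here $\bar D$ has degree one, $\bar\gamma$ and $\bar\delta$ vanish in degrees above one, and $\bar\gamma\ne0$. The space $M=\ker\bar\gamma\cap\ker\bar\delta$ contains all products and has square zero. Give $M$ the weight $-1$ and a complement the weight $0$. By Lemma \ref{graded}(b), $\ell$ is at least the level of the nilpotent operator $\bar D|_M$ under conjugation.

This operator acts on at least $g-2$ dimensions and has at most $t$ Jordan blocks, where $t=\max(\dim F_1,\lceil\sqrt g\,\rceil)=O(\sqrt g)$. Put $h=\lfloor(g-2)/t\rfloor\le t$. The Jordan type dominates a partition with $t$ parts of size at least $h$. Hence it dominates the staircase $(h,h-1,\dots,1)$ completed by parts equal to $1$. This staircase is reached from the partition with one row by taking boxes from the first row and moving each of them down, one row at a time, as far as possible. Each move raises $\sum(i-1)\lambda_i$ by one, so there are $\binom{h+1}3$ moves. Transposing the diagrams gives a chain of the same length going down from the staircase. Thus $\ell\ge\binom{h+1}3\ge cg^{3/2}$.

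For the upper bound take the $g$-dimensional algebra whose nonzero products are $e_ie_1=e_{i+1}$ for $i<g$. It is generated by $e_1$. Each of its nonzero degenerations has the form $xy=\delta(y)Dx$ with $D$ nilpotent. Let $X=D^*$. Extend $X$ to an operator $\widetilde X$ on $A^*\oplus\la w_1,\dots,w_g\ra$ by $w_g\mapsto\dots\mapsto w_1\mapsto\delta$. The vector $w_g$ generates a Jordan block of maximal size, and the other blocks are those of $A^*/\kk[X]\delta$. So the Jordan types of $X$ and $\widetilde X$ are unchanged by rescaling $\delta$ and $D$, and together they determine the algebra. By semicontinuity of ranks, both types weakly decrease under degeneration. Hence the level is $O(g^{3/2})$.
\end{proof}

Algebras that are very far from the form given in the Main Theorem have asymptotically the largest possible level.

\begin{coro}\label{asym}
Consider a sequence of $n$-ary algebras of dimensions $m\to\infty$. Suppose that for each fixed $d$ they have $d$ multiplication operators of joint rank $m-o(m)$. Then their levels are $(\frac12+o(1))m^2$.
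\end{coro}
\begin{proof}
Fix $d>3$ and let $P$ be spanned by the vectors defining the $d$ operators. Lemma \ref{free} gives $Q$ with $q=m/d-o(m)$ for which $s\ge(d-1)q-o(m)$ in Corollary \ref{pq}. By \eqref{k2} the level is at least $\frac12(1-3/d)^2m^2-o(m^2)$. Let $d\to\infty$ and compare with Lemma \ref{graded}(a).
\end{proof}

\begin{ex}
The level is asymptotic to $m^2/2$ for the following algebras of dimension $m$.
\begin{enumerate}
\item The algebras $\Delta_m$, by Remark \ref{sharp}. A lower bound on a joint rank is an open condition, so the same holds for generic $n$-ary algebras.
\item The algebras of $N\times N$ matrices. Left multiplications by the first $d$ powers of a diagonal matrix with distinct nonzero entries have joint rank $N^2-(d-1)N$.
\item Simple complex Lie algebras. Take a general $d$-dimensional subspace of a Cartan subalgebra. The roots that vanish on a nonzero element of it form a root system of rank less than $d$, so their number is bounded in terms of $d$. The centralizer of this element therefore has dimension $o(m)$.
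\end{enumerate}
\end{ex}

\end{document}
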